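\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{maintheorem}{Theorem}
\newtheorem{mainproposition}{Proposition}
\newtheorem{maindefinition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\poly}{poly}
\newcommand{\br}{\bm r}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbb I}
\newcommand{\dd}{\mathrm d}
\newcommand{\calU}{\mathcal U}
\newcommand{\calG}{\mathcal G}
\newcommand{\calC}{\mathcal C}
\newcommand{\calN}{\mathcal N}
\newcommand{\calE}{\mathcal E}
\newcommand{\calO}{\mathcal O}

\title{Quantum resources backfire at any strength:\\ Runaway and classical sampling in noisy bosonic circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gaussian gates and cubic phase gates form a standard universal gate set for bosonic computation, and it is important to know how much of its power survives loss. Deep circuits of lossy cubic gates were recently shown to concentrate, and to admit classical estimation algorithms, when their non-Gaussianity and symplectic coherence exceed a noise-dependent threshold. Here we show that no threshold is needed. For any constant loss and any constant positive lower bound on the two resources, a quadrature coupled to the $j$th cubic gate runs away to values doubly exponential in $j$, except with exponentially small probability. This holds for every input state and requires no energy bound. As a consequence, all state overlaps decay exponentially with depth, and only the first logarithmically many cubic gates need to be simulated. For vacuum input and bounded cubicity we obtain polynomial-time algorithms for global overlaps and for sampling finite-range Gaussian measurements, at any polynomial depth. Weak resources delay the runaway, in some circuits by a stretched-exponential time, but cannot prevent it.
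\end{abstract}

\section{Introduction}

Bosonic modes are a leading platform for quantum information processing. Gaussian operations on them can be simulated classically \cite{Bartlett}, and adding the cubic phase gate gives a universal model of continuous-variable (CV) computation \cite{Lloyd,GKP}. Every implementation loses photons, so one would like to know which computations in this model stay hard in the presence of loss.

For qubits, any constant noise rate makes broad classes of random circuits classically simulable \cite{Aharonov,Mele}. Similar statements have now been proved for boson sampling with random interferometers \cite{Go,Lim,AngrisaniMhiri}. Less is known about bosonic circuits with non-Gaussian gates. Phase-space methods apply when the noise is strong enough to remove negativity \cite{Mari,Rahimi,Frigerio}. Methods based on superpositions of Gaussian states apply when the non-Gaussian elements are few or weak \cite{DiasKoenig,Hahn,Guseynov,UQC}.

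The closest earlier work is that of Upreti, Chabaud, Holmes and Angrisani \cite{UCHA}, who introduced \emph{displacement propagation} for circuits of Gaussian gates and lossy cubic gates. They found that strong quantum resources can make such circuits easier. Their guarantees depend on a contraction coefficient $\mathfrak c$, which decreases as cubicity, symplectic coherence and thermal noise increase. For $\mathfrak c<1$ they prove concentration and give estimators for circuits of polynomial depth. For $\mathfrak c>1$ they reach logarithmic depth, and they interpret $\mathfrak c=1$ as a computational phase transition. Their runtimes also grow with an energy parameter, and they leave sampling open.

In this paper we show that concentration and efficient simulation hold for \emph{every} constant $\mathfrak c$. The cause is a runaway effect. Loss occasionally pushes the mode to a large position, and from there each cubic gate roughly squares the amplitude. The mean energy of a particular single-mode cubic circuit was already known to grow doubly exponentially, even with dissipation \cite{Rudolph}, but a mean can be dominated by rare events. We prove that the growth occurs with probability exponentially close to one, for all multimode circuits of the family and all input states. We then use it to remove the energy parameter and to sample from the output.

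Section~\ref{sec:prelims} fixes the model, and Section~\ref{sec:warm} treats circuits with few cubic gates. Section~\ref{sec:results} states the main theorems and compares them with Ref.~\cite{UCHA}. Section~\ref{sec:methods} outlines the argument and Section~\ref{sec:concl} lists open problems. All proofs are in the Supplementary Material.

\section{Preliminaries}\label{sec:prelims}

We keep the conventions of Ref.~\cite{UCHA}. There are $m$ modes, with $[\hat q_i,\hat p_i]=2i$. A vector $\br=(q_1,p_1,\dots,q_m,p_m)$ defines a quadrature, a displacement operator and a characteristic function,
\begin{equation}
\hat z_{\br}=\sum_i(p_i\hat q_i-q_i\hat p_i),\qquad \hat D(\br)=e^{i\hat z_{\br}},\qquad \chi_\rho(\br)=\Tr[\rho\hat D(\br)].
\end{equation}
The adjoint of a Gaussian unitary channel $\calG$ with symplectic matrix $S$ maps $\hat D(\br)$ to $\hat D(S^{-1}\br)$, up to a known phase. Its \emph{symplectic coherence} on the first mode is $\sigma=|S_{q_1,p_1}|=|(S^{-1})_{q_1,p_1}|$.

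The thermal loss channel $\Lambda$ mixes the first mode with a thermal mode of mean photon number $\bar n\ge0$, on a beam splitter of transmissivity $\eta\in(0,1)$. On that mode,
\begin{equation}
\Lambda^*(\hat D(a,b))=e^{-\kappa(a^2+b^2)/2}\hat D(\sqrt\eta a,\sqrt\eta b),\qquad \kappa=(1-\eta)(1+2\bar n).
\end{equation}
We treat $\eta$ and $\bar n$ as arbitrary constants. Pure loss, $\bar n=0$, is included.

Let $\calC_j$ be conjugation by $e^{i\gamma_j\hat q_1^3}$. We study the circuits of Ref.~\cite{UCHA}, with an optional final Gaussian gate:
\begin{equation}\label{eq:circuit}
\calU=\calG_{L+1}\circ\calN_L\circ\calG_L\circ\dots\circ\calN_1\circ\calG_1,\qquad \calN_j=\Lambda\circ\calC_j\circ\Lambda .
\end{equation}
The gates $\calG_j$ are noiseless, act on all modes, and may squeeze and displace by any amount. We write $\gamma_{\min}$ and $\gamma_{\max}$ for the extreme values of $|\gamma_j|$, and $\sigma_{\min}=\min_{2\le j\le L}\sigma_j$. In the form derived in the Supplementary Material of Ref.~\cite{UCHA}, the contraction coefficient is
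\begin{equation}
\mathfrak c=\frac{\Gamma(1/4)}{\sqrt{24\pi}\,\eta\,(\kappa/2)^{1/4}}\cdot\frac1{\sigma_{\min}\sqrt{\gamma_{\min}}}.
\end{equation}

A \emph{$k$-mode overlap} is the expectation value of $\hat\Pi=\bigotimes_{i=1}^k|\alpha_i\rangle\langle\alpha_i|\otimes\I^{\otimes(m-k)}$, where the $|\alpha_i\rangle$ are coherent states. To \emph{estimate} a quantity means to obtain it to additive error $\epsilon\in(0,1)$ with probability $1-\delta$. As in Ref.~\cite{UCHA}, real arithmetic, elementary functions and draws from standard univariate distributions have unit cost, and rounding errors are not analyzed.

\section{Warm up: sampling with few noisy cubic gates}\label{sec:warm}

A cubic gate can be teleported into a circuit using a cubic phase state and Gaussian feedforward \cite{GKP}. For a noiseless gate, the resource state must be squeezed according to the energy of the computation, and its decomposition into Gaussian states grows with that energy \cite{Rudolph}. Loss removes this dependence. The beam splitter that models the loss already performs the teleportation, exactly, with an unsqueezed resource state.

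\begin{mainproposition}[Few noisy cubic gates]\label{prop:few}
Consider the circuit \eqref{eq:circuit} with vacuum input, $\gamma_{\max}\in\calO(1)$ and $\gamma_j=0$ for $j>t$. Homodyne detection of all modes can be sampled to total variation distance $\epsilon$ in time $2^{\calO(t)}\poly(m,L,1/\epsilon)$. Any $k$-mode overlap, $k\le m$, can be estimated in the same time up to a factor $\log(1/\delta)$.
\end{mainproposition}

\noindent The proof, in Section~\ref{app:few}, combines this gadget with the sparsification method of Ref.~\cite{Bravyi} and the rejection sampler of Ref.~\cite{DiasKoenigSampling}. The proposition is efficient for logarithmic $t$. We next show that deep circuits reduce to this case.

\section{Computational regimes at arbitrary contraction coefficient}\label{sec:results}

Our hypothesis is that the two resources do not vanish.

\begin{maindefinition}[$g$-coherent circuits]
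For $g\in(0,1]$, the circuit \eqref{eq:circuit} is $g$-coherent if $\gamma_{\min}\ge g$ and $\sigma_{\min}\sqrt{\gamma_{\min}}\ge g$.
\end{maindefinition}

\noindent We take $g$ to be an arbitrarily small constant. This covers all circuits with $\gamma_{\min}\in\Omega(1)$ and $\mathfrak c\in\calO(1)$. The $\mathfrak c$-dependent estimator of Ref.~\cite{UCHA} is likewise analyzed for constant $\gamma_{\min}$.

We also need to know which cubic gates an output quadrature feels.

\begin{maindefinition}[Depth and coupling]
Given $\br$, set $\br_L=S_{L+1}^{-1}\br$ and $\br_{j-1}=S_j^{-1}\,\mathrm{diag}(\eta,\eta,1,\dots,1)\,\br_j$. Let $a_j(\br)$ be the first entry of $\br_j$. The depth $d(\br)$ is the largest $j\ge1$ with $a_j(\br)\neq0$, and the coupling is $\omega(\br)=\min\{1,|a_{d(\br)}(\br)|\}$. If there is no such $j$, set $d(\br)=0$ and $\omega(\br)=1$. We write $\omega$ for the smallest coupling among the quadratures $\hat q_i,\hat p_i$ of the measured modes.
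\end{maindefinition}

\noindent Both quantities are obtained from the Gaussian gates by linear algebra. If $\eta$ and the $S_j$ are rational and take $B$ bits to write down, then $a_j$ of a coordinate vector has denominator at most $2^{B(L+1)}$. Hence
\begin{equation}\label{eq:bits}
\log_2(1/\omega)\le B(L+1).
\end{equation}

\subsection{Theoretical guarantees}

\paragraph{Runaway.} The other three theorems rest on the following result and its proof.

\begin{maintheorem}[Noise-induced runaway]\label{thm:runaway}
There are constants $K\ge1$ and $\lambda>0$, depending only on $\eta$, $\bar n$ and $g$, with the following property. Let $\calU$ be $g$-coherent, let $\rho_0$ be any state, and let $\br$ have depth $d$. For every $z_0\in\mathbb R$, the outcome $z$ of measuring $\hat z_{\br}$ on $\calU(\rho_0)$ satisfies
\begin{equation}\label{eq:runaway}
\Pr\Big[\,|z-z_0|\le \omega(\br)K^{-2}\exp\big(e^{d/10}\big)\Big]\le7e^{-\lambda d}.
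\end{equation}
Moreover,
\begin{equation}\label{eq:chidecay}
|\chi_{\calU(\rho_0)}(\br)|\le2K\,\omega(\br)^{-1/2}e^{-\lambda d}.
\end{equation}
One may take $K\in\calO(g^{-9/4})$ and $\lambda\ge\exp(-\calO(g^{-18}))$.
\end{maintheorem}

\paragraph{Exponential concentration.} A state that has run away is also highly mixed.

\begin{maintheorem}[Concentration at any contraction coefficient]\label{thm:conc}
For every $g$-coherent circuit, every input state and every trace-class $\hat O$,
\begin{equation}
\big|\Tr[\calU(\rho_0)\hat O]\big|\le Cg^{-1}e^{-\lambda L}\,\|\hat O\|_1,
\end{equation}
where $C$ depends only on $\eta$ and $\bar n$.
\end{maintheorem}

\noindent Both theorems are proved in Section~\ref{app:runaway}. Theorem~1 of Ref.~\cite{UCHA} requires $\mathfrak c<1$ and vacuum input, and its bound carries a factor $2^m$ that forces $L\in\Omega(m)$. Theorem~\ref{thm:conc} removes all three restrictions. In particular, logarithmic depth already makes every state overlap polynomially small.

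\paragraph{Classical simulability.} By Eq.~\eqref{eq:runaway}, the outcome of an ideal detector can have exponentially many digits, so a sampling problem must specify a range. A \emph{homodyne detector of range $T\ge4$} reports the value of $\hat q_i$ if it lies in $[-T,T]$, and an overflow symbol otherwise.

\begin{maintheorem}[Classical sampling at any depth]\label{thm:sampling}
Let $\calU$ be $g$-coherent, with $\gamma_{\max}\in\calO(1)$ and vacuum input. A classical algorithm can
\begin{enumerate}
\item[(i)] sample the joint outcome of range-$T$ homodyne detectors on all $m$ modes, to total variation distance $\epsilon$, in time $\poly(m,L,1/\epsilon,\log(T/\omega))$;
\item[(ii)] estimate any $k$-mode overlap, $k\le m$, in time $\poly(m,L,1/\epsilon,\log(1/\omega))\log(1/\delta)$;
\item[(iii)] estimate $\langle\hat z\rangle$ and $\langle\hat z^2\rangle$ for $\hat z\in\{\hat q_i,\hat p_i\}$, given $E\ge1$ with $\langle\hat z^4\rangle\le E$ at the output, in time $\poly(m,L,E,1/\epsilon,\log(1/\omega))\log(1/\delta)$.
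\end{enumerate}
\end{maintheorem}

\noindent By Eq.~\eqref{eq:bits}, these runtimes are polynomial in the description length of the circuit, even for exponentially large $T$. Other Gaussian inputs and measurements, such as heterodyne detection, are included by adding modes and changing $\calG_1$ and $\calG_{L+1}$.

We do not expect sampling to extend to all inputs, since modes untouched by the noise could host boson sampling with Gaussian measurements \cite{Chakh}. Estimation does extend, with a stronger dependence on the coupling.

\begin{maintheorem}[Classical estimation for general inputs]\label{thm:general}
Let $\calU$ be $g$-coherent, with no bound on $\gamma_{\max}$, and let $\chi_{\rho_0}$ be efficiently computable. Then $k$-mode overlaps can be estimated in time $\poly(m,L,2^k,1/\epsilon,1/\omega)\log(1/\delta)$. The moments in Theorem~\ref{thm:sampling}(iii) can be estimated in time $\poly(m,L,E,1/\epsilon,1/\omega)\log(1/\delta)$.
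\end{maintheorem}

\noindent Theorems~\ref{thm:sampling} and~\ref{thm:general} are proved in Section~\ref{app:sim}.

\subsection{The role of resources and energy}

\paragraph{A crossover in place of a transition.} Nothing in the theorems above changes at $\mathfrak c=1$. The resources only set the rate $\lambda$, and the degrees of our polynomial runtimes grow with $1/\lambda$. Our bound on $\lambda$ is very small, so the algorithms are not practical. For $\mathfrak c$ well below one, the decay rate of Ref.~\cite{UCHA} is much better than ours. For weak resources, however, a very small rate is unavoidable.

\begin{mainproposition}[Metastability]\label{prop:meta}
Let $\bar n=0$. Consider one mode with vacuum input, $\gamma_j=\gamma$, and Fourier gates as the $\calG_j$; this circuit is $\gamma$-coherent. There is $c>0$, depending only on $\eta$, such that for all small enough $\gamma>0$ and all $L\le\exp(c\gamma^{-2/3})$, the output state has an eigenvalue of at least $c$.
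\end{mainproposition}

\noindent Thus, for pure loss and small $g$, the worst-case depth at which concentration sets in is $\exp(g^{-\Theta(1)})$.

\paragraph{The energy parameter.} The runtimes proved in the Supplementary Material of Ref.~\cite{UCHA} for its regimes (i) and (ii) are linear in a parameter $M$. This is the largest value of $|\partial\chi/\partial q_1|$ over the states that follow a cubic gate. Its regime (iii) requires $\mathfrak d_\epsilon<1$, where
\begin{equation}\label{eq:deps}
\mathfrak d_\epsilon^2=\frac{ML}{6\epsilon\sqrt\eta\,\kappa\,\gamma_{\min}}\exp\Big(-\frac{\kappa\epsilon^2}{4M^2L^2}\Big).
\end{equation}
The dynamics constrains both quantities.

\begin{mainproposition}[Growth of the energy parameter]\label{prop:M}
For $g$-coherent circuits of depth above a constant, $M\ge\exp(e^{\Omega(L)})$ for every input. For every circuit \eqref{eq:circuit} and every $\epsilon\le1/4$, one has $\mathfrak d_\epsilon>1$.
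\end{mainproposition}

\noindent A runtime linear in $M$ is therefore not polynomial at polynomial depth, so removing $M$ matters even when $\mathfrak c<1$. The condition $\mathfrak d_\epsilon<1$ covers no further circuits at small $\epsilon$. Both propositions are proved in Section~\ref{app:limits}.

\section{Methods: An operator drift inequality}\label{sec:methods}

A cubic gate adds $6\gamma\hat q_1^2$ to the momentum, and symplectic coherence feeds this kick into the next position. Without noise, other modes could be arranged to cancel the kick. With noise, the kick has a random part proportional to $\hat q_1$, which cannot be cancelled.

To quantify this we use the bounded observable $\hat V_R=\min\{1,R/|\hat q_1|\}$, which tests whether the position is still of order $R$. For the channel $\calE$ of any two consecutive layers we prove
\begin{equation}\label{eq:driftmain}
\calE^*(\hat V_T)\preceq K\sqrt T\,\hat V_1 .
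\end{equation}
One of the two layers is handled by the Fourier 1-norm estimate of Ref.~\cite{UCHA}. For the other we keep track of the position instead of taking a norm. The constant $K$ plays the role of $\mathfrak c$ and may be large, but the factor $\hat V_1$ compensates for it at large positions.

The proof then follows the pattern of drift and minorization arguments for Markov chains \cite{Meyn}. First, Eq.~\eqref{eq:driftmain} shows that a position beyond a constant radius keeps growing doubly exponentially. Second, the two loss channels around a cubic gate hide a classical Gaussian offset of that gate, even at zero temperature. This offset carries any state beyond the radius with a small constant probability. Third, an operator inequality combines these two facts into a strict contraction of $\hat V_R$ over a constant number of layers.

The sampler follows directly. An output quadrature of more than logarithmic depth overflows with high probability. The remaining quadratures commute with all late cubic gates, so those gates can be deleted and Proposition~\ref{prop:few} applies. Noisy random qubit circuits also have logarithmic effective depth \cite{Mele}. There the last layers matter, on average over circuits. Here the first layers matter, for every circuit in the family.

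\section{Conclusion}\label{sec:concl}

We have shown that lossy cubic circuits with non-vanishing cubicity and symplectic coherence run away and concentrate at every noise rate. With vacuum input and bounded cubicity, they can also be sampled in polynomial time. A superpolynomial advantage in this setting therefore requires noise, cubicity or symplectic coherence that vanishes with system size, at least in some layers.

The hypothesis on the resources cannot simply be dropped. If swaps bring a fresh mode to each cubic gate, then $\sigma_j=0$ and there is no runaway. The complexity of circuits that mix such layers with coherent ones remains open. Other open problems are the sharp dependence of $\lambda$ on $g$, sampling with unbounded cubicity, and a logarithmic dependence on $1/\omega$ for general inputs.

\clearpage
\appendix
\begin{center}{\Large\bfseries Supplementary Material}\end{center}

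\section{Notation}

\begin{center}
\begin{tabular}{|l|p{12.3cm}|}\hline
\textbf{Symbol}&\textbf{Definition}\\\hline
$C$&Positive constant depending only on $\eta,\bar n$; it may change from line to line\\
$\tau_j,\ \rho_j$&States before and after the $j$th noisy gate: $\tau_j=\calG_j(\rho_{j-1})$, $\rho_j=\calN_j(\tau_j)$\\
$\calE_{j,n}$&Part of the circuit that maps $\tau_j$ to $\tau_{j+2n}$, for $j+2n\le L$\\
$\hat X_c,\ \mathcal X_c$&Shift $e^{-ic\hat p_1/2}$ and its channel; $\hat X_c^\dagger F(\hat q_1)\hat X_c=F(\hat q_1+c)$\\
$V_R,\ \hat V_R$&$V_R(x)=\min\{1,R/|x|\}$ and $\hat V_R=V_R(\hat q_1)$; both increase with $R$\\
$f_j(R)$&$\Tr[\tau_j\hat V_R]$\\
$\phi_j(a)$&Supremum of $|\chi_{\rho_j}(\br)|$ over all $\br$ with first entry $a$\\
$\bar\gamma$&$\min\{|\gamma|,|\gamma|^{1/2}\}$\\
$\mathrm N(0,v)$&Centered normal distribution with variance $v$\\\hline
\end{tabular}
\end{center}
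In a $g$-coherent circuit $\bar\gamma_i\ge\sqrt{g\gamma_{\min}}$. Hence, for all $i$ and all $2\le j\le L$,
\begin{equation}\label{eq:gbounds}
|\gamma_i|\ge\bar\gamma_i\ge g,\qquad \sigma_j|\gamma_i|\ge\sigma_j\bar\gamma_i\ge g^{3/2}.
\end{equation}

\section{Mathematical preliminaries}

The first lemma is a variant of Esseen's concentration inequality \cite{Esseen}.

\begin{lemma}[Small-ball bound]\label{lem:ball}
Let $z$ be a real random variable with $|\E e^{ikz}|\le\beta|k|^{-1/2}$ for all $k\ne0$. Then for all $T>0$ and $z_0\in\mathbb R$,
\[
\Pr[|z-z_0|\le T]\le3\beta\sqrt T,\qquad \E V_T(z)\le6\beta\sqrt T .
\]
\end{lemma}
\begin{proof}
We may take $z_0=0$. Let $G\sim\mathrm N(0,1)$. Then $\mathbf 1_{|z|\le T}\le e^{1/2}e^{-z^2/2T^2}=e^{1/2}\E_Ge^{iGz/T}$. The probability is therefore at most $e^{1/2}\beta\sqrt T\,\E|G|^{-1/2}$, and $\E|G|^{-1/2}=2^{-1/4}\Gamma(1/4)/\sqrt\pi<1.73$. The second bound follows from $V_T(z)=\int_T^\infty Tt^{-2}\mathbf 1_{|z|\le t}\,\dd t$.
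\end{proof}

Two upper bounds on a function can be combined by taking their minimum. This fails for operators, and we use the following substitute.

\begin{lemma}[Combining operator bounds]\label{lem:split}
If $0\preceq\hat A\preceq\alpha\I$ and $\hat A\preceq\beta\hat V_1$, then $\hat A\preceq(\alpha+\beta/R)\hat V_R$ for all $R\ge1$.
\end{lemma}
\begin{proof}
Let $\hat P$ project on $|\hat q_1|\le R$ and let $\hat Q=\I-\hat P$. Then $\hat V_R\hat P=\hat P$ and $\hat V_1\hat Q=R^{-1}\hat V_R\hat Q$. For any vector $\psi$,
\[
\|\hat A^{1/2}\psi\|\le\|\hat A^{1/2}\hat P\psi\|+\|\hat A^{1/2}\hat Q\psi\|\le\sqrt\alpha\,\|\hat V_R^{1/2}\hat P\psi\|+\sqrt{\beta/R}\,\|\hat V_R^{1/2}\hat Q\psi\|.
\]
By Cauchy--Schwarz, the square of the right side is at most $(\alpha+\beta/R)\langle\psi|\hat V_R|\psi\rangle$.
\end{proof}

\section{Technical lemmas for noisy cubic gates}

In this section $\calN=\Lambda\circ\calC\circ\Lambda$ has cubicity $\gamma\neq0$.

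\subsection{Evolution of displacement operators}

We need two forms of the evolved displacement operator. The second is the one used in Ref.~\cite{UCHA}.

\begin{lemma}\label{lem:evo}
Let $s=6\gamma\sqrt\eta\,a$ and $\Delta=1+4\kappa^2s^2$. Then
\begin{equation}\label{eq:pos}
\calN^*(\hat D(a,b))=e^{-\kappa[(1+\eta)a^2+b^2]/2}\,\hat X_{\eta a}F(\hat q_1)\hat X_{\eta a},\qquad
|F(x)|=\Delta^{-1/4}e^{-\kappa\eta(b-2sx)^2/(2\Delta)}.
\end{equation}
If $a\ne0$, then also
\begin{equation}\label{eq:fourier}
\calN^*(\hat D(a,b))=\frac{e^{-\kappa[(1+\eta)a^2+b^2]/2}}{\sqrt{4\pi|s|}}\int\dd b'\,e^{i\vartheta}e^{-\kappa b'^2/2}\hat D(\eta a,\sqrt\eta\,b'),
\end{equation}
where $\vartheta=(b'-\sqrt\eta b)^2/(4s)-2\gamma\eta^{3/2}a^3-\frac\pi4\operatorname{sgn}s$.
\end{lemma}
\begin{proof}
Since $\hat D(a,b)=\hat X_ae^{ib\hat q_1}\hat X_a$ and $(x+a)^3-(x-a)^3=6ax^2+2a^3$,
\begin{equation}\label{eq:cubicpos}
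\calC^*(\hat D(a,b))=\hat X_a\exp[i(b\hat q_1-6\gamma a\hat q_1^2-2\gamma a^3)]\hat X_a .
\end{equation}
With $\nu=1+2\bar n$, the thermal state has kernel $\langle x+c|\rho_{\bar n}|x-c\rangle=(2\pi\nu)^{-1/2}e^{-x^2/2\nu-\nu c^2/2}$. Inserting it in the beam-splitter dilation gives, for bounded $\Phi$ and $\xi\sim\mathrm N(0,\kappa)$,
\begin{equation}\label{eq:losspos}
\Lambda^*(\hat X_a\Phi(\hat q_1)\hat X_a)=e^{-\kappa a^2/2}\hat X_{\sqrt\eta a}\,\E_\xi[\Phi(\sqrt\eta\,\hat q_1+\xi)]\,\hat X_{\sqrt\eta a}.
\end{equation}
Composing $\Lambda^*$, $\calC^*$ and $\Lambda^*$ gives Eq.~\eqref{eq:pos} with
\[
F(x)=e^{-2i\gamma\eta^{3/2}a^3}\,\E_\xi\exp[i\sqrt\eta\,by-isy^2],\qquad y=\sqrt\eta\,x+\xi .
\]
Its modulus follows from $\E e^{iu\xi-is\xi^2}=(1+2i\kappa s)^{-1/2}e^{-\kappa u^2/(2+4i\kappa s)}$ with $u=\sqrt\eta(b-2sx)$. For Eq.~\eqref{eq:fourier}, insert the Fresnel identity $e^{-isy^2}=(4\pi is)^{-1/2}\int e^{ik^2/4s+iky}\dd k$ and set $b'=k+\sqrt\eta b$. The average over $\xi$ supplies the factor $e^{-\kappa b'^2/2}$, so the resulting integral converges absolutely.
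\end{proof}

\subsection{The drift inequality}

The next lemma shows that a large input position makes the output characteristic function narrow.

\begin{lemma}[One layer]\label{lem:one}
There is a function $H(a,x)\ge0$ with $\int H(a,x)\,\dd a\le C\bar\gamma^{-1}V_1(x)$ such that, for every state $\tau$ and every operator $\hat O$ on modes $2,\dots,m$ with $\|\hat O\|_\infty\le1$,
\[
\big|\Tr[\calN(\tau)\,\hat D(a,b)\otimes\hat O]\big|\le e^{-\kappa b^2/4}\Tr[\tau H(a,\hat q_1)].
\]
\end{lemma}
\begin{proof}
Minimizing over $b$ gives
\[
\frac{b^2}2+\frac\eta\Delta(b-2sx)^2\ge\frac{4s^2x^2}{2+\Delta/\eta}\ge\frac{4\eta s^2x^2}{3\Delta}.
\]
Therefore $e^{-\kappa b^2/2}|F(x)|\le e^{-\kappa b^2/4}h(s,x)$, where $h(s,x)=\Delta^{-1/4}e^{-2\kappa\eta s^2x^2/(3\Delta)}$. Writing $F=|F|^{1/2}e^{i\arg F}|F|^{1/2}$ and applying Cauchy--Schwarz,
\[
\big|\Tr[\tau\,\hat X_{\eta a}F(\hat q_1)\hat X_{\eta a}\otimes\hat O]\big|\le\prod_\pm\Tr[\tau|F|(\hat q_1\pm\eta a)]^{1/2}\le\frac12\sum_\pm\Tr[\tau|F|(\hat q_1\pm\eta a)].
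\]
By Eq.~\eqref{eq:pos}, the claimed inequality holds with $H(a,x)=\frac12e^{-\kappa a^2/2}\sum_\pm h(s,x\pm\eta a)$.

It remains to integrate over $a$. Since $\Delta^{-1/4}\le C|\gamma a|^{-1/2}$, the integral is at most $C|\gamma|^{-1/2}$, which settles the case $|x|\le1$. For $|x|>1$ we use three regions. In the last two, $|x\pm\eta a|\ge|x|/2$.
\begin{itemize}
\item The region $|a|>|x|/2$ contributes at most $C|\gamma|^{-1/2}\int_{|x|/2}^\infty a^{-1/2}e^{-\kappa a^2/2}\dd a\le C|\gamma|^{-1/2}/|x|$.
\item If $|a|\le|x|/2$ and $2\kappa|s|\le1$, then $\Delta\le2$ and $H\le e^{-\kappa\eta s^2x^2/12}$. This contributes at most $C/|\gamma x|$.
\item If $|a|\le|x|/2$ and $2\kappa|s|>1$, then $\Delta\le8\kappa^2s^2$ and $H\le C|\gamma a|^{-1/2}e^{-\kappa a^2/2}e^{-\eta x^2/(48\kappa)}$. This contributes at most $C|\gamma|^{-1/2}/|x|$.\qedhere
\end{itemize}
\end{proof}

Adding a second layer turns this narrowness into a bound on the position distribution.

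\begin{lemma}[Two layers]\label{lem:drift}
There is $K=Cg^{-9/4}\ge1$ such that every $g$-coherent circuit satisfies
\begin{align}
\phi_j(a)&\le\tfrac13K|a|^{-1/2}f_{j-1}(1)&&(2\le j\le L,\ a\neq0),\label{eq:phi}\\
\calE_{j,1}^*(\hat V_T)&\preceq K\sqrt T\,\hat V_1&&(T>0).\label{eq:drift}
\end{align}
Equation~\eqref{eq:phi} holds whatever state $\tau_{j-1}$ enters $\calN_{j-1}$.
\end{lemma}
\begin{proof}
Apply Eq.~\eqref{eq:fourier} to $\calN_j$, and then apply $\calG_j^*$. The displacement in the integrand acquires the first entry $\pm\sqrt\eta\,\sigma_jb'+c$, with $c$ independent of $b'$. Dropping the Gaussian factors and changing variables,
\[
\phi_j(a)\le\frac C{\sigma_j|\gamma_ja|^{1/2}}\int\phi_{j-1}(a')\,\dd a' .
\]
Lemma~\ref{lem:one}, with $\hat O$ a displacement operator, bounds the integral by $C\bar\gamma_{j-1}^{-1}f_{j-1}(1)$. By Eq.~\eqref{eq:gbounds},
\begin{equation}\label{eq:phi2}
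\phi_j(a)\le Cg^{-3/2}|\gamma_ja|^{-1/2}f_{j-1}(1),
\end{equation}
which implies Eq.~\eqref{eq:phi}.

Next, $\calG_{j+2}^*$ maps $e^{ik\hat q_1}$ to a displacement with first entry $\pm\sigma_{j+2}k$. Equations~\eqref{eq:phi2} and~\eqref{eq:gbounds} then give $|\Tr[\tau_{j+2}e^{ik\hat q_1}]|\le Cg^{-9/4}|k|^{-1/2}f_j(1)$. By Lemma~\ref{lem:ball}, $f_{j+2}(T)\le K\sqrt Tf_j(1)$. No property of $\tau_j$ was used, so this is the operator inequality \eqref{eq:drift}.
\end{proof}

\subsection{Hidden classical noise}

The following lemma says that any event that is likely after a shift of the input also has a probability bounded away from zero without the shift.

\begin{lemma}[Change of measure]\label{lem:shift}
For every state $\tau$, every $0\preceq\hat A\preceq\I$ and every $c\in\mathbb R$,
\[
\Tr[\hat A\,\calN(\tau)]\ge e^{-2c^2/\kappa}\,\Tr[\hat A\;\mathcal X_{-\eta c}\circ\calN\circ\mathcal X_c(\tau)]^2 .
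\]
\end{lemma}
\begin{proof}
Since $\Lambda\circ\mathcal X_c=\mathcal X_{\sqrt\eta c}\circ\Lambda$, the channel on the right is $\calN$ with its cubic gate replaced by $e^{i\gamma(\hat q_1+\sqrt\eta c)^3}$.

Dilate the two losses by beam splitters $\hat B_1,\hat B_2$ with thermal modes $\hat e_1,\hat e_2$. The total unitary is $\hat B_2\hat B_1e^{i\gamma\hat x^3}$, where $\hat x=\sqrt\eta\,\hat q_1+\sqrt{1-\eta}\,\hat q_{e_1}$. Introduce the modes
\[
\hat e_+=\frac{\sqrt\eta\,\hat e_1+\hat e_2}{\sqrt{1+\eta}},\qquad\hat e_-=\frac{\hat e_1-\sqrt\eta\,\hat e_2}{\sqrt{1+\eta}},
\]
which are again in a product of identical thermal states. Conjugation by $\hat B_2\hat B_1$ sends the annihilation operator $\hat a_1$ to $\eta\hat a_1+\sqrt{1-\eta^2}\,\hat e_+$. The conjugate of $\hat A$ therefore does not act on the mode $e_-$. That mode enters only through the term $\sqrt{(1-\eta)/(1+\eta)}\,\hat q_{e_-}$ of $\hat x$. We may thus replace this term by a classical variable $\zeta\sim\mathrm N(0,v)$, with $v=\kappa/(1+\eta)$.

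It follows that the two traces equal $\E P(\zeta)$ and $\E P(\zeta+\sqrt\eta c)$ for one function $P$ with values in $[0,1]$. Let $\ell$ be the likelihood ratio of the shifted normal law to the centered one, so that $\E\ell^2=e^{\eta c^2/v}\le e^{2c^2/\kappa}$. Then $(\E P\ell)^2\le\E P^2\,\E\ell^2\le e^{2c^2/\kappa}\,\E P$.
\end{proof}

\section{Runaway and concentration}\label{app:runaway}

Throughout this section the circuit is $g$-coherent. Define
\[
R_n=(10K)^{4(3/2)^n},\qquad W=20R_0,\qquad p_0=\tfrac14e^{-2W^2/\kappa}.
\]
Let $n_*$ be the least $n\ge1$ with $10^{-(3/2)^n}\le p_0/2$, and set $\lambda=p_0/(8n_*)$. Then $\exp(-\calO(g^{-18}))\le\lambda\le1/32$.

\subsection{Contraction of the drift observable}

\begin{lemma}[Growth]\label{lem:growth}
For all $n\ge0$, $\calE_{j,n}^*(\hat V_{R_n})\preceq2\hat V_{R_0}$.
\end{lemma}
\begin{proof}
For any two-layer block $\calE$, the operator $\calE^*(\hat V_{R_{i+1}})$ is at most $\I$. By Eq.~\eqref{eq:drift} it is also at most $KR_i^{3/4}\hat V_1$. Lemma~\ref{lem:split} bounds it by $(1+KR_i^{-1/4})\hat V_{R_i}$. We iterate this bound, using that adjoint channels preserve operator order. Since $KR_i^{-1/4}\le10^{-(3/2)^i}$ and $\sum_{i\ge0}10^{-(3/2)^i}<0.2$, the product of the prefactors is less than $2$.
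\end{proof}

\begin{lemma}[Escape]\label{lem:escape}
For all $n\ge1$, $\calE_{j,n}^*(\hat V_{R_n})\preceq(1-p_0)\I$.
\end{lemma}
\begin{proof}
Fix a state $\tau$. For every $x$,
\[
\frac1{2W}\int_{-W}^WV_{R_0}(x+c)\,\dd c\le\frac1{2W}\int_{-W}^WV_{R_0}(c)\,\dd c=\frac{1+\ln20}{20}<\frac14 .
\]
Hence some $|c|\le W$ satisfies $\Tr[\mathcal X_c(\tau)\hat V_{R_0}]\le1/4$.

Write $\calE_{j,n}=\mathcal R\circ\calN_j$ and let $\hat A=\mathcal R^*(\I-\hat V_{R_n})$. The shift $\mathcal X_{-\eta c}$ can be absorbed into $\calG_{j+1}$ without changing $S_{j+1}$. Lemma~\ref{lem:growth} therefore applies to $\mathcal R\circ\mathcal X_{-\eta c}\circ\calN_j$, and gives
\[
\Tr[\hat A\;\mathcal X_{-\eta c}\circ\calN_j\circ\mathcal X_c(\tau)]\ge1-2\Tr[\mathcal X_c(\tau)\hat V_{R_0}]\ge\tfrac12 .
\]
By Lemma~\ref{lem:shift}, $\Tr[\hat A\,\calN_j(\tau)]\ge p_0$.
\end{proof}

The escape probability $p_0$ does not depend on $n$. This lets us take the radius so large that it absorbs all the factors of $K$.

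\begin{lemma}[Decay]\label{lem:decay}
Let $\mathsf R_j=\exp(e^{j/10})$. For every input state and $1\le j\le L$, we have $f_j(1)\le f_j(\mathsf R_j)\le3e^{-\lambda j}$.
\end{lemma}
\begin{proof}
Using Eq.~\eqref{eq:drift} once with $T=R_n$ and $n-1$ times with $T=1$ gives $\calE_{j,n}^*(\hat V_{R_n})\preceq K^n\sqrt{R_n}\,\hat V_1$. Together with Lemmas~\ref{lem:escape} and~\ref{lem:split}, this yields
\[
\calE_{j,n}^*(\hat V_{R_n})\preceq\big(1-p_0+K^nR_n^{-1/2}\big)\hat V_{R_n}.
\]
Since $n\le(3/2)^n$, we have $K^nR_n^{-1/2}\le(10K)^{n-2(3/2)^n}\le10^{-(3/2)^n}$. Taking $n=n_*$,
\begin{equation}\label{eq:contract}
f_{j+2n_*}(R_{n_*})\le(1-p_0/2)f_j(R_{n_*}).
\end{equation}

Now fix $j$ and let $n=\lfloor(j-1)/4\rfloor$. We apply Lemma~\ref{lem:growth} to the last $2n$ layers before $\tau_j$, and Eq.~\eqref{eq:contract} to the $j-1-2n\ge(j-1)/2$ earlier ones:
\[
f_j(R_n)\le2f_{j-2n}(R_0)\le2f_{j-2n}(R_{n_*})\le2(1-p_0/2)^{\frac{j-1}{4n_*}-1}\le\tfrac{16}7e^{-\lambda(j-1)}\le3e^{-\lambda j}.
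\]
Finally, $(3/2)^n\ge\frac23(3/2)^{j/4}\ge\frac23e^{j/10}$ and $\ln R_0>3/2$, so $R_n\ge\mathsf R_j$.
\end{proof}

\subsection{Consequences for the output state}

Let $\calU^{[t]}$ be the circuit with $\gamma_j$ set to zero for all $j>t$.

\begin{lemma}[Removing late gates]\label{lem:cone}
If $d(\br)\le t\le L$, then $\chi_{\calU(\rho_0)}(\br)=\chi_{\calU^{[t]}(\rho_0)}(\br)=\theta\,\chi_{\rho_t}(\br_t)$, where $\theta$ is efficiently computable and $|\theta|\le1$. The vectors with $d(\br)\le t$ form a linear subspace.
\end{lemma}
\begin{proof}
A displacement with first entry zero commutes with $e^{i\gamma\hat q_1^3}$, so $\calN_j^*$ acts on it as $\Lambda^*\circ\Lambda^*$. Apply this for $j=L,\dots,t+1$. The last claim holds because each $a_j$ is linear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:runaway}]
Both bounds exceed $1$ if $d\le1$, so let $d\ge2$. By Lemma~\ref{lem:cone} and Eq.~\eqref{eq:phi}, for $k\ne0$,
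\[
|\chi_{\calU(\rho_0)}(k\br)|\le\phi_d(ka_d(\br))\le\tfrac13K\,(\omega(\br)|k|)^{-1/2}f_{d-1}(1).
\]
Setting $k=1$ and using Lemma~\ref{lem:decay} gives Eq.~\eqref{eq:chidecay}.

Let $T=\omega(\br)K^{-2}\mathsf R_d$. Write $\Pr[|z-z_0|\le T]=\Tr[\tau_{d-1}\hat A]$, where $0\preceq\hat A\preceq\I$ is the Heisenberg-evolved spectral projector. The displayed bound holds for every state $\tau_{d-1}$, so Lemma~\ref{lem:ball} gives
\[
\hat A\preceq K\sqrt{T/\omega(\br)}\,\hat V_1=\sqrt{\mathsf R_d}\,\hat V_1 .
\]
Since $\sqrt{\mathsf R_d}\le\mathsf R_{d-1}$, Lemma~\ref{lem:split} gives $\hat A\preceq2\hat V_{\mathsf R_{d-1}}$. By Lemma~\ref{lem:decay}, the probability is at most $6e^{-\lambda(d-1)}\le7e^{-\lambda d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
Let $\rho_{a,b}=\Tr_1[(\hat D(a,b)\otimes\I)\rho_L]$. Maximizing over $\hat O$ in Lemma~\ref{lem:one} gives $\|\rho_{a,b}\|_1\le e^{-\kappa b^2/4}\Tr[\tau_LH(a,\hat q_1)]$, which is integrable. Fourier--Weyl inversion on the first mode reads $\rho_L=\pi^{-1}\int\hat D(a,b)^\dagger\otimes\rho_{a,b}\,\dd a\,\dd b$. Thus
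\[
\|\calU(\rho_0)\|_\infty=\|\rho_L\|_\infty\le\frac1\pi\int\|\rho_{a,b}\|_1\,\dd a\,\dd b\le Cg^{-1}f_L(1).
\]
Lemma~\ref{lem:decay} and H\"older's inequality complete the proof.
\end{proof}

\section{Classical simulation algorithms}\label{app:sim}

\subsection{Circuits with few cubic gates}\label{app:few}

\begin{proof}[Proof of Proposition~\ref{prop:few}]
Thermal loss equals pure loss preceded by a random Gaussian displacement of variance $2\bar n(1-\eta)/\eta$ per quadrature. We draw these displacements first and treat them as fixed. Dilating each pure loss with a vacuum ancilla, the output becomes a pure state $\Psi$ on $m+2L$ modes.

\emph{The gadget.} Let $\hat B$ be the beam splitter before a cubic gate, and let $\hat y$ be the position of its ancilla, so that $\hat B\hat y\hat B^\dagger=\sqrt{1-\eta}\,\hat q_1+\sqrt\eta\,\hat y$. With $\gamma'=\gamma(1-\eta)^{-3/2}$,
\[
e^{i\gamma\hat q_1^3}\hat B=e^{iQ(\hat q_1,\hat y)}\hat B\,e^{i\gamma'\hat y^3},\qquad Q(x,y)=\gamma x^3-\gamma\Big(x+\sqrt{\tfrac\eta{1-\eta}}\,y\Big)^3 .
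\]
The polynomial $Q$ is quadratic in $x$, and the ancilla is never used again. Once $\hat y$ is measured, $e^{iQ}$ is therefore a Gaussian gate. The only non-Gaussian elements left are the $t$ ancilla states $e^{i\gamma_j'\hat y^3}|0\rangle$.

\emph{Gaussian decomposition.} Such a state has wavefunction $u(y)\psi(y)$, where $\psi(y)=(4\pi)^{-1/4}e^{-y^2/8}$ is normalized and $u(y)=2^{1/4}e^{i\gamma'y^3-y^2/8}$. Let $\varrho$ be a standard Cauchy variable, and let $x\sim\mathrm N(0,8)$ be independent of it, with density $\varphi$. The Green's function of $1-\partial^2$ is $\frac12e^{-|y|}=\frac12\E e^{i\varrho y}$, so
\[
u(y)=\E[w\,e^{i\varrho y}],\qquad w=e^{-i\varrho x}\,\frac{u(x)-u''(x)}{2\varphi(x)} .
\]
Here $|w|\le C(1+|\gamma'|)^2(1+x^4)e^{-x^2/16}\in\calO(1)$. Taking independent draws for the $t$ ancillas gives $\Psi=\E[\mathsf w\,\Psi']$, with $|\mathsf w|\le\Xi\in2^{\calO(t)}$. The unit vector $\Psi'$ is the output obtained from the Gaussian ancillas $e^{i\varrho_j y}\psi(y)$.

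Measuring the positions of $\Psi'$ is an adaptive Gaussian process, which can be sampled in polynomial time \cite{Bartlett}. For fixed outcomes $y_1,\dots,y_t$, different draws of $\Psi'$ undergo the same Gaussian operations and differ only by input displacements. Their amplitudes are Gaussian integrals, computable in polynomial time up to a common phase \cite{DiasKoenig,Hahn}.

\emph{Sparsification} \cite{Bravyi}. Let $\epsilon'=\epsilon/8$. Draw $N=\lceil\Xi^2/\epsilon'^3\rceil$ independent pairs $(\mathsf w_i,\Psi_i)$ and set $\tilde\Psi=N^{-1}\sum_i\mathsf w_i\Psi_i$. Then $\E\|\tilde\Psi-\Psi\|^2\le\Xi^2/N$. By Markov's inequality, $\|\tilde\Psi-\Psi\|\le\epsilon'$ except with probability $\epsilon'$.

\emph{Rejection sampling} \cite{DiasKoenigSampling}. In one trial, choose $i$ uniformly, sample all positions $\bm x$ from $|\Psi_i|^2$, and accept with probability
\begin{equation}\label{eq:accept}
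\frac{|\tilde\Psi(\bm x)|^2}{\Xi^2N^{-1}\sum_l|\Psi_l(\bm x)|^2},
\end{equation}
which is at most $1$ by Cauchy--Schwarz. A trial is accepted with probability $\|\tilde\Psi\|^2/\Xi^2\ge1/(4\Xi^2)$. An accepted sample has density $|\tilde\Psi|^2/\|\tilde\Psi\|^2$, which is within $2\epsilon'$ of $|\Psi|^2$ in total variation. Stopping after $\lceil4\Xi^2\ln(1/\epsilon')\rceil$ trials gives total error at most $4\epsilon'$.

\emph{Overlaps.} We have $\big|\|\hat\Pi\tilde\Psi\|^2-\|\hat\Pi\Psi\|^2\big|\le3\epsilon'$. Modify the trial as follows. After sampling $y_1,\dots,y_t$, simulate the measurement $\{\hat\Pi,\I-\hat\Pi\}$ on the conditional Gaussian state, and reject on the second outcome. Otherwise the state is still Gaussian. Sample the remaining positions and apply rule \eqref{eq:accept} with the amplitudes $\langle\alpha_1,\dots,\alpha_k,\bm x|\Psi_l\rangle$. This trial is accepted with probability $\|\hat\Pi\tilde\Psi\|^2/\Xi^2$. Hence $\calO(\Xi^4/\epsilon^2)$ trials give the overlap to error $\epsilon$ with probability at least $2/3$. The median of $\calO(\log(1/\delta))$ independent runs succeeds with probability $1-\delta$.
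\end{proof}

\subsection{Deep circuits with vacuum input}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
Let $T'=\max\{T,4/\epsilon\}$, with $T=4$ in part (ii). Let $t$ be the least positive integer such that
\[
7m\,e^{-\lambda t}\le\epsilon^2/16\qquad\text{and}\qquad\omega K^{-2}\exp(e^{t/10})\ge T',
\]
or $t=L$ if that is smaller. Then $t\in\calO(\log(m/\epsilon)+\log\log(T'/\omega))$, so Proposition~\ref{prop:few} applied to $\calU^{[t]}$ has the claimed runtime. Call a quadrature $\hat q_i$ or $\hat p_i$ of a measured mode \emph{late} if its depth exceeds $t$. By Theorem~\ref{thm:runaway}, a late quadrature lies in any given interval of length $2T'$ with probability at most $\epsilon^2/(16m)$.

(i) By Lemma~\ref{lem:cone}, the positions that are not late have the same joint characteristic function under $\calU$ and $\calU^{[t]}$. They therefore have the same joint law. Sample them from $\calU^{[t]}$ with error $\epsilon/2$ and apply the cutoff $T$. Report overflow for every late position. By the union bound, this adds an error of at most $\epsilon^2/16$.

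(ii) Suppose none of the $2k$ measured quadratures is late. By Lemma~\ref{lem:cone}, the reduced state of the $k$ modes is the same under $\calU$ and $\calU^{[t]}$, and we use Proposition~\ref{prop:few}. Suppose instead that a quadrature $\hat z$ of mode $i$ is late. Let $\rho^{(i)}$ be the output state of that mode, and let $\hat P$ project on $|\hat z-\langle\alpha_i|\hat z|\alpha_i\rangle|\le T'$. Coherent states have unit variance, so $\|(\I-\hat P)|\alpha_i\rangle\|\le1/T'$. The square root of the overlap is then at most
\[
\big\|\sqrt{\rho^{(i)}}\,|\alpha_i\rangle\big\|\le\Tr[\rho^{(i)}\hat P]^{1/2}+1/T'\le\epsilon/2,
\]
and we output $0$.

(iii) After absorbing a Fourier gate into $\calG_{L+1}$ if needed, we may assume $\hat z=\hat q_i$. Take $T=4\sqrt{E/\epsilon}$. Replacing outcomes beyond $T$ by zero changes either moment by at most $E/T^2=\epsilon/16$. Run the sampler of part (i) on mode $i$ alone, with error $\epsilon/(4T^2)$. This adds a bias of at most $\epsilon/2$. By Hoeffding's inequality, $\calO(T^4\epsilon^{-2}\log(1/\delta))$ samples suffice.
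\end{proof}

\subsection{Deep circuits with general input}

For shallow quadratures we use the unbiased displacement propagation estimator of Ref.~\cite{UCHA}, whose short analysis we include. Theorem~\ref{thm:runaway} handles the others.

\begin{lemma}\label{lem:chi}
Under the hypotheses of Theorem~\ref{thm:general}, $\chi_{\calU(\rho_0)}(\br)$ can be estimated in time $\poly(m,L,1/\epsilon,1/\omega(\br))\log(1/\delta)$.
\end{lemma}
\begin{proof}
Let $d=d(\br)$. If the right side of Eq.~\eqref{eq:chidecay} is at most $\epsilon$, output $0$. Otherwise $d\le\lambda^{-1}\ln(2K\epsilon^{-1}\omega(\br)^{-1/2})$, and by Lemma~\ref{lem:cone} it suffices to estimate $\chi_{\rho_d}(\br_d)$. For $d=0$ this is one evaluation of $\chi_{\rho_0}$.

For $d\ge1$, expand the layers $j=d,\dots,1$ by Eq.~\eqref{eq:fourier} and evaluate the integrals by importance sampling. Let $\mu(a)\propto|a|^{-1/2}e^{-\kappa a^2/2}$ be a probability density; under it, $a^2$ is Gamma distributed. At layer $j\ge2$, with current first entry $a$, the next first entry is $a'=\pm\sqrt\eta\,\sigma_jb'+c$. Draw $b'$ so that $a'$ has density $\mu$. The importance weight has modulus at most
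\[
\frac{C\mu(a)}{\sigma_j|\gamma_j|^{1/2}\mu(a')}\le\frac Cg\,\frac{\mu(a)}{\mu(a')}.
\]
At layer $1$, draw $b'\sim\mathrm N(0,1/\kappa)$, with weight at most $Cg^{-1}\mu(a)$. Multiplying the weights by $\chi_{\rho_0}$ at the final point gives an unbiased estimator. The product telescopes, so its modulus is at most $(C/g)^d\omega(\br)^{-1/2}$. By the bound on $d$, this is polynomial in $1/\epsilon$ and $1/\omega(\br)$. Hoeffding's inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Expanding $\hat\Pi$ in displacement operators, the overlap equals $2^k\,\E_{\br}[e^{i\theta(\br)}\chi_{\calU(\rho_0)}(\br)]$. Here $\theta$ is a known linear function, and $\br$ is standard normal on the $2k$ measured coordinates and zero elsewhere. Let $d$ be the largest depth of these coordinates. If $d\ge1$, then $a_d(\br)$ is centered normal with standard deviation at least $\omega$, and $d(\br)=d$ almost surely. Hence $\Pr[\omega(\br)<x\omega]\le x$ for $x\in(0,1)$, which also holds trivially if $d=0$.

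Take $x=\epsilon2^{-k-2}$. For each of $\calO(4^k\epsilon^{-2})$ draws of $\br$, use the value $0$ if $\omega(\br)<x\omega$. Otherwise use Lemma~\ref{lem:chi} with precision $x$, and with failure probability small enough for a union bound over the draws. The discarded draws and the finite precision each contribute an error of at most $\epsilon/4$, which leaves $\epsilon/2$ for the statistical error. A median of $\calO(\log(1/\delta))$ runs gives the required confidence.

For the moments, let $\chi(h)=\langle e^{ih\hat z}\rangle$ with $h=\sqrt{\epsilon/E}$. By Taylor's theorem,
\[
\Big|\frac{\operatorname{Im}\chi(h)}h-\langle\hat z\rangle\Big|\le\frac{h^2E}6,\qquad\Big|\frac{2-2\operatorname{Re}\chi(h)}{h^2}-\langle\hat z^2\rangle\Big|\le\frac{h^2E}{12}.
\]
It suffices to estimate $\chi(h)$ to precision $\epsilon h^2/4$. Lemma~\ref{lem:chi} does so in the claimed time, since the coupling is at least $h\omega$.
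\end{proof}

\section{Metastability and the energy parameter}\label{app:limits}

\begin{proof}[Proof of Proposition~\ref{prop:meta}]
We compare the circuit with one whose cubic gates are truncated in the Fock basis. Let $\hat n$ be the number operator, and let $N\in\Theta(\gamma^{-2/3})$ be the largest integer with $23\gamma(N+3)^{3/2}\le1$. Let $\hat P$ project on $\hat n\le N$, and set $\hat Y=\hat P\hat q^3\hat P$ and $\hat Z=2^{\hat n/2}$. The operator $\hat q^3$ is a sum of eight monomials in $\hat a,\hat a^\dagger$, each of which changes $\hat n$ by at most $3$. Hence $\|\hat Z\hat Y\hat Z^{-1}\|_\infty\le8\cdot2^{3/2}(N+3)^{3/2}\le1/\gamma$, and $\|\hat Ze^{is\gamma\hat Y}\hat Z^{-1}\|_\infty\le e$ for $s\in[0,1]$.

Replace each cubic gate by $e^{i\gamma\hat Y}$ and follow $\mu=\langle2^{\hat n}\rangle$. Fourier gates preserve $\mu$, and a truncated gate multiplies it by at most $e^2$. Pure loss maps it to $\langle(1+\eta)^{\hat n}\rangle\le\mu^\alpha$, by Jensen's inequality with $\alpha=\log_2(1+\eta)<1$. By induction, $\mu\le\mu_*=e^{2/(1-\alpha)}$ throughout the truncated circuit.

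The operator $\hat q^3-\hat Y$ annihilates the Fock states with $n\le N-3$. Therefore $\|(\hat q^3-\hat Y)\hat Z^{-1}\|_\infty\le16\sup_{n>N-3}(n+3)^{3/2}2^{-n/2}\in e^{-\Omega(N)}$. Let $\psi$ purify any state of the truncated circuit. By Duhamel's formula,
\[
\|(e^{i\gamma\hat q^3}-e^{i\gamma\hat Y})\psi\|\le\gamma\sup_{s\in[0,1]}\|(\hat q^3-\hat Y)e^{is\gamma\hat Y}\psi\|\le e\sqrt{\mu_*}\,e^{-\Omega(N)}.
\]
Summing over the gates, the two output states differ by at most $Le^{-\Omega(N)}$ in trace norm. By Markov's inequality, the truncated output has weight at least $1/2$ on $\hat n\le\log_2(2\mu_*)$. For $L\le\exp(c\gamma^{-2/3})$ with $c$ small, the true output thus has weight at least $1/4$ on a subspace of constant dimension. Its largest eigenvalue is therefore bounded below by a constant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:M}]
Let $\tilde\chi(a)$ be the characteristic function, at $(a,0,\dots,0)$, of the state just after the last cubic gate. It is $M$-Lipschitz, and $\tilde\chi(0)=1$.

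For the first claim, $\Tr[\rho_Le^{-ia\hat p_1}]=e^{-\kappa a^2/2}\tilde\chi(\sqrt\eta a)$ is $(M+\sqrt\kappa)$-Lipschitz. Take $\calG_{L+1}$ to be the identity, so that $\hat p_1$ has depth $L$ and coupling $1$. Let $T=K^{-2}\exp(e^{L/10})$. Averaging over $a\sim\mathrm N(0,T^{-2})$ and using Theorem~\ref{thm:runaway},
\[
1-\frac{M+\sqrt\kappa}T\le\Tr\big[\rho_L\,e^{-\hat p_1^2/2T^2}\big]\le e^{-1/2}+7e^{-\lambda L}.
\]
Once $7e^{-\lambda L}\le1/20$, this gives $M\ge T/3-\sqrt\kappa$.

For the second claim, Eqs.~\eqref{eq:cubicpos} and~\eqref{eq:losspos} give $|\tilde\chi(a)|\le e^{-\kappa a^2/2}(1+144\kappa^2\gamma_L^2a^2)^{-1/4}$. Now $M\ge(1-|\tilde\chi(a)|)/|a|$ for every $a\ne0$. The choices $a=1/(6\kappa|\gamma_L|)$ and $a=\kappa^{-1/2}$ give $M\ge1.9\,\kappa\gamma_{\min}$ and $M\ge0.39\sqrt\kappa$. Inserting these in Eq.~\eqref{eq:deps}, we obtain $\mathfrak d_\epsilon^2\ge\frac{1.9}{6\epsilon}e^{-2\epsilon^2}>1$ for $\epsilon\le1/4$.
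\end{proof}

\end{document}
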